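# Dark–Antidark and Dark–Dark Solitons of a Vectorial Bose–Einstein Condensate with Arbitrary Couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study travelling solitons of two coupled Gross–Pitaevskii equations with both components on a nonzero background. The couplings and densities are arbitrary, and no integrability is assumed. We use two analytical methods. The first, based on shooting and comparison, gives a necessary and sufficient condition for dark–antidark and antidark–dark solitons under repulsive cross coupling, and for dark–dark solitons under attractive cross coupling. They exist at every subsonic speed and at no higher speed. At the sound speed they exist exactly when an explicit cubic coefficient is positive, and they then decay like $x^{-2}$. Antidark–antidark solitons never exist. The second method, energy minimization at fixed momentum, shows that every miscible mixture carries an orbitally stable family of these solitons.

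## I. INTRODUCTION

WHEN a dilute Bose gas is cooled close to absolute zero, its atoms share one matter wave, governed by the Gross–Pitaevskii (GP) equation. A mixture of two hyperfine states has two such waves. On a uniform background each can carry a density dip (dark) or a density hump (antidark). It is natural to ask which pairs can travel together as a soliton, and at which speeds.

Sakthivinayagam [1] reduces the trapped two-component system to the integrable Manakov system and proposes a Darboux formula that displays all four pairs for selected parameters. That formula uses a plane-wave seed, so its "bright" components are humps on a background. Like the classical Manakov solutions [2], it requires equal couplings.

For unequal couplings, dark–antidark states have been computed [3] and observed [4]. Their analytical descriptions are approximate. One freezes the total density near the miscibility threshold [5,6]. Another is the small-amplitude Gardner equation of Kamchatnov, Kartashov, Larré and Pavloff [7], which also predicts algebraic solitons. The closest rigorous results concern a second component that vanishes at infinity: López-Martínez constructs dark–bright solitons [8], and Kowalczyk, Mederski and Miranda prove stability of a dark soliton with an empty second component [9]. General theorems on connecting orbits [10] produce a reflected orbit but do not prescribe its type.

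In this paper we treat two nonzero backgrounds, with no restriction on the size of the couplings or of the wave. Theorem 1 gives the exact range of existence. Theorem 2 proves nonlinear stability of the energy-minimizing solitons. The shooting argument is an instance of Ważewski's principle [11]. The stability argument follows the scheme of Cazenave and Lions [12], used for scalar dark solitons in [13].

## II. MODEL EQUATION AND ITS REDUCTION

The model of [1] is

$$i\psi_{j,t}+\tfrac12\psi_{j,xx}+\big[\tfrac12\omega(t)^2x^2+R_{j1}|\psi_1|^2+R_{j2}|\psi_2|^2\big]\psi_j=0,\qquad j=1,2. \tag{1}$$

Let $G=(g_{jk})$ be any real symmetric matrix with $g:=g_{12}\neq0$, and consider

$$i\Psi_{j,t}+\tfrac12\Psi_{j,xx}=\big(g_{j1}|\Psi_1|^2+g_{j2}|\Psi_2|^2\big)\Psi_j. \tag{2}$$

If $\ell(t)>0$ solves $\ddot\ell=\omega^2\ell$ and $\dot\tau=\ell^{-2}$, the standard lens transformation

$$\psi_j=\ell^{-1/2}e^{i\dot\ell x^2/2\ell}\,\Psi_j(x/\ell,\tau)$$

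maps solutions of (2) to solutions of (1) with $R_{jk}=-g_{jk}/\ell(t)$. The ratios of the couplings are unrestricted, so we work with (2).

Fix background densities $\rho_j>0$, background velocities $v_j$ and a speed $c$. Put

$$\Psi_j=u_j(x-ct)\,e^{i(v_jx-\mu_jt)},\qquad \mu_j=\tfrac12v_j^2+(G\rho)_j.$$

Write $c_j=c-v_j$, $a_j=|u_j|$, $n_j=a_j^2$ and $\eta_j=n_j-\rho_j$. A *soliton* is a nonconstant solution of

$$\tfrac12u_j''-ic_ju_j'=(G\eta)_ju_j,\qquad \eta_j\to0,\quad u_j'\to0\quad(|x|\to\infty). \tag{3}$$

Multiplying by $\bar u_j$ and by $\bar u_j'$ gives

$$\operatorname{Im}(\bar u_ju_j')=c_j\eta_j,\qquad |u_1'|^2+|u_2'|^2=\eta^TG\eta. \tag{4}$$

Hence $u_j$ has no zero if $c_j\ne0$. Where $u_j=a_je^{i\varphi_j}$ do not vanish, we have $\varphi_j'=c_j\eta_j/n_j$ and

$$a_j''=2a_j\,\partial_jW,\qquad \tfrac12|a'|^2=W,\qquad W(\eta)=\tfrac12\eta^TG\eta-\tfrac12\sum_j\frac{c_j^2\eta_j^2}{n_j}, \tag{5}$$

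with $\partial_j=\partial/\partial\eta_j$. Conversely, a positive nonconstant solution of (5) with $\eta\to0$ defines a soliton.

Set $H=G-\operatorname{diag}(c_j^2/\rho_j)$. Then

$$W=\tfrac12\eta^TH\eta+\sum_j\frac{c_j^2\eta_j^3}{2\rho_jn_j},\qquad \partial_jW=(H\eta)_j+\frac{c_j^2\eta_j^2(2n_j+\rho_j)}{2\rho_jn_j^2}. \tag{6}$$

The speed is *subsonic* if $H$ is positive definite, and *sonic* if $H$ is positive semidefinite and singular. When $v_1=v_2=0$ and $G>0$ (a miscible mixture at rest), these conditions read $|c|<c_s$ and $|c|=c_s$, where

$$2c_s^2=g_{11}\rho_1+g_{22}\rho_2-\sqrt{(g_{11}\rho_1-g_{22}\rho_2)^2+4g^2\rho_1\rho_2}.$$

The key property of $W$ is that, along each ray,

$$f_\xi(s):=\frac{2W(s\xi)}{s^2}=\xi^TG\xi-\sum_j\frac{c_j^2\xi_j^2}{\rho_j+s\xi_j} \tag{7}$$

is concave. If $c_1c_2\ne0$ and $\xi\neq0$, then $f_\xi''<0$. Moreover

$$f_\xi(0)=\xi^TH\xi,\qquad f_\xi'(0)=\gamma(\xi):=\sum_jc_j^2\xi_j^3/\rho_j^2 .$$

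A soliton has *type* $\sigma\in\{\pm\}^2$ if $\sigma_j\eta_j>0$ on $\mathbb R$ for $j=1,2$. We call the following types *principal*:

- $(-,+)$ and $(+,-)$, dark–antidark and antidark–dark, if $g>0$;
- $(-,-)$, dark–dark, if $g<0$.

A principal type satisfies $\sigma_1\sigma_2g<0$. At a sonic speed the kernel of $H$ is spanned by

$$e=e_\sigma=\big(\sigma_1\sqrt{H_{22}},\ \sigma_2\sqrt{H_{11}}\big).$$

We call the speed *admissible for $\sigma$* if it is subsonic, or if it is sonic and $\gamma(e_\sigma)>0$.

## III. SHOOTING AND COMPARISON

Fix a principal type, and label the components so that $\sigma_1=-$. In the variables $q_j=\sigma_j(a_j-\sqrt{\rho_j})$, equation (5) becomes

$$q''=F(q),\qquad \tfrac12|q'|^2=W,\qquad F_j=2\sigma_ja_j\partial_jW .$$

For $k\ne j$,

$$\frac{\partial F_j}{\partial q_k}=4\sigma_1\sigma_2\,g\,a_1a_2<0,\qquad\text{so}\quad F_j<0\ \text{ when } q_j=0<q_k. \tag{8}$$

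**Lemma 1.** *Let $c_1c_2\neq0$ and let the speed be admissible. The set $\Gamma=\{q_1,q_2\ge0,\ q\ne0,\ W=0\}$ is a continuous curve $Q(r)$, where $r$ is the polar angle of $(|\eta_1|,|\eta_2|)$. The range of $r$ is $[0,\pi/2]$ if $\sigma_2=-$, and $[0,\pi/2)$ if $\sigma_2=+$. At each point of $\Gamma$,*

$$q_j>0\ \text{ and }\ F_j<0\quad\text{for some } j. \tag{9}$$

*If $\sigma_2=+$, then $F_2(Q(r))>0$ for $r$ near $\pi/2$.*

*Proof.* Let $\xi=(\sigma_1\cos r,\sigma_2\sin r)$. Admissibility gives $f_\xi>0$ for small $s>0$. If $\xi$ has a negative entry, $f_\xi\to-\infty$ as a density tends to zero. By concavity, $f_\xi$ then has exactly one positive zero $s(r)$, and $f_\xi'(s(r))<0$. So $s(r)$ is continuous, and at this zero

$$\sum_j\frac{|\eta_j|F_j}{2a_j}=\eta\cdot\nabla W=\tfrac12s^3f_\xi'(s)<0 .$$

This proves (9).

The remaining direction is $\xi=(0,1)$, where $f_\xi\ge H_{22}>0$ for all $s\ge0$. It contributes no point to $\Gamma$, and by continuity $s(r)\to\infty$ as $r\to\pi/2$. Thus $\eta_2\to\infty$ while $|\eta_1|<\rho_1$, and (6) gives $F_2>0$. ∎

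**Lemma 2.** *Under the same hypotheses, some solution starting at rest on $\Gamma$ satisfies $q_j>0$ and $q_j'<0$ for all $x>0$, $j=1,2$, and tends to $0$.*

*Proof.* By (8) and (9), both $F_j$ are negative at $r=0$, and also at $r=\pi/2$ if $\sigma_2=-$. Let $r_+$ be the first $r$ with $F_2(Q(r))=0$, or $\pi/2$ if there is none. The latter can happen only if $\sigma_2=-$. By (9), $F_1<0$ at $r_+$. Let $r_-$ be the last $r<r_+$ with $F_1(Q(r))=0$, or $0$ if there is none.

For $r\in(r_-,r_+)$ both $F_j$ are negative. The solution with $q(0)=Q(r)$, $q'(0)=0$ therefore satisfies, for small $x>0$,

$$\text{(I)}\quad q_2>0,\ q_1'<0;\qquad\qquad\text{(II)}\quad q_1>0,\ q_2'<0 .$$

While these hold, the orbit stays in a compact box on which $F$ is smooth. Suppose they first fail at a finite point $X$. Note that $q_j'(X)=0$ implies $q_j''(X)\ge0$. Three events are impossible at $X$.

- If $q(X)=0$, then $q'(X)=0$, so the orbit is the equilibrium.
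- If $q'(X)=0$, then $q(X)\in\Gamma$ and both $F_j\ge0$, contrary to (9).
- If $q_j(X)=q_j'(X)=0$ for one $j$, then $q_j''(X)<0$ by (8).

So exactly one of (I) and (II) fails at $X$.

The failure is transversal. If $q_j(X)=0$, then $q_j'(X)<0$. If $q_j'(X)=q_j''(X)=0$, then $q_j'''(X)=(\partial F_j/\partial q_k)q_k'>0$, which would make $q_j'$ positive just before $X$. By continuous dependence, the set of $r$ for which (I) fails first and the set for which (II) fails first are disjoint and open.

Now take $r=r_-$. For small $\delta>0$ we have $q_1>0$ and $q_2''<0$ on $[0,\delta]$. If $r_-=0$, then $q_2(\delta)<0$. If $r_->0$, the first three derivatives of $q_1$ vanish at $0$ and

$$q_1''''(0)=(\partial F_1/\partial q_2)F_2>0,$$

so $q_1'(\delta)>0$. These strict inequalities persist for nearby $r$, so (I) fails first near $r_-$. Exchanging the indices shows that (II) fails first near $r_+$.

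The interval $(r_-,r_+)$ is connected, so for some $r$ neither ever fails. That orbit decreases to a point where $F=0$ and $W=0$. By (9), this point is $0$. ∎

**Lemma 3.** *Let $c_1,c_2$ be arbitrary. Suppose $F_1,F_2\le0$ along a $C^2$ curve $q=Z(s)$, $0\le s\le s_0$, with $Z(0)=0$ and $Z_1'(0),Z_2'(0)>0$. Then no solution of $q''=F(q)$ on a half-line has $q_1,q_2>0$ and $q\to0$.*

*Proof.* Let $S_j$ be the local inverse of $Z_j$. For large $K$, the functions $\phi_j=1-e^{-KS_j}$ are increasing and concave near $0$. Given such a solution, set $h(x)=\min_j\phi_j(q_j(x))$ for large $x$.

Suppose the minimum at $x$ is attained by $j$, and put $s=S_j(q_j(x))$. Then $q_j=Z_j(s)$ and $q_k\ge Z_k(s)$. By (8), $q_j''\le F_j(Z(s))\le0$, and hence $(\phi_j\circ q_j)''(x)\le0$.

Thus at every point $h$ is touched from above by a $C^2$ function whose second derivative there is nonpositive. So $h$ is concave. But a positive concave function on a half-line cannot tend to zero. ∎

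## IV. SOLITON SOLUTIONS

**Theorem 1.** *Let $G$ be real symmetric with $g\ne0$, and let $\rho_1,\rho_2>0$.*

**(a)** *No soliton has $\eta_1\geq0$ and $\eta_2\ge0$ everywhere. In particular, there is no antidark–antidark soliton.*

**(b)** *Let $\sigma$ be principal, and let $c_1,c_2$ be both nonzero or both zero (this is automatic if $v_1=v_2$). A soliton of type $\sigma$ exists if and only if the speed is admissible for $\sigma$. There is then one whose densities are even, and monotone on $(0,\infty)$.*

**(c)** *These solitons decay exponentially at subsonic speeds. At a sonic speed,*

$$\lim_{|x|\to\infty}x^2\eta_j(x)=\frac{M}{\gamma(e)}\,e_j,\qquad M=\frac{e_1^2}{\rho_1}+\frac{e_2^2}{\rho_2}.$$

**(d)** *If $g<0$ and the speed is subsonic, there is no soliton of type $(-,+)$ or $(+,-)$.*

*Proof of (a).* Put $\Phi=\sum_j\eta_ja_j'/a_j$. From (5) and the identity $\eta\cdot\nabla W=2W+\frac12\sum_jc_j^2\eta_j^3/n_j^2$,

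$$\Phi'=\sum_j\Big(3+\frac{\rho_j}{n_j}\Big)a_j'^2+\sum_j\frac{c_j^2\eta_j^3}{n_j^2}\ \ge\ 0 .$$

Since $\Phi\to0$ at both ends, $a'\equiv0$. Then $\eta\equiv0$ and $u$ is constant.

*Proof of (b), existence.* If $c_1c_2\ne0$, extend the orbit of Lemma 2 evenly.

If $c_1=c_2=0$, admissibility means $G>0$. Take the solitons just constructed for $c_1=c_2=\varepsilon$, and let $\varepsilon\to0$. A dark component satisfies $n_j\le\rho_j$. An antidark component $k$ satisfies $(G\eta)_k\le\varepsilon^2/2$ at its maximum, so it too is uniformly bounded. By (4) and (3), $u'$ and $u''$ are uniformly bounded.

A subsequence therefore converges in $C^1_{\rm loc}$ to a solution of the differential equation in (3) with $c_j=0$. The limit satisfies (4), and its densities are even and monotone on $(0,\infty)$. It has $\eta(0)\neq0$, because $W>0$ on a punctured neighbourhood of $0$ that does not depend on $\varepsilon$.

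By (4), $|u_j'|=|a_j'|$ almost everywhere. This function is bounded and, by monotonicity, integrable. Hence $\eta^TG\eta$ is integrable, so $\eta\to0$ and $u'\to0$. Finally, if some $\eta_j$ vanished at a point, it would vanish on a half-line. There (3) would give $\eta=0$, and $u$ would be constant. So the limit has type $\sigma$.

*Proof of (b), nonexistence.* Equation (5) holds in the tail of any soliton, so it suffices to find a curve as in Lemma 3.

Suppose $H$ has a negative eigenvalue. Since $\sigma_1\sigma_2g<0$, its lowest eigenvector $\xi$ can be taken with signs $\sigma$. By (6), both $F_j$ are negative along $\eta=s\xi$ for small $s>0$.

Suppose instead that the speed is sonic and $\gamma(e)\le0$. Concavity of $f_e$ gives $W(se)\le0$ for small $s\ge0$. Since $H_{22}>0$, the equation $\partial_2W=0$ defines an analytic curve $\eta(s)$ with $\eta_1(s)=se_1$ and $\eta'(0)=e$. This curve locally minimizes $W$ in $\eta_2$. Hence $w(s)=W(\eta(s))\le W(se)\le0$.

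The function $w$ is analytic and $w(0)=0$, so $w'(s)=e_1\partial_1W\le0$ for small $s\geq0$. Thus $F_1\le0$ and $F_2=0$ on the curve.

*Proof of (c).* At a subsonic speed the equilibrium is hyperbolic, which gives exponential decay.

At a sonic speed, $|q'|=\sqrt{2W}\le C|q|$ in the tail. So for any $x_k\to\infty$, a subsequence of $q(x_k+\cdot)/|q(x_k)|$ converges to a nonnegative solution of the linearized equation on $\mathbb R$. The linearization has a positive null vector, and its other eigenvector has entries of opposite signs and a positive eigenvalue. Its only nonnegative solutions on $\mathbb R$ are therefore constant multiples of the null vector. Hence $\eta=s(x)(e+o(1))$ with $s>0$, and $|a'|^2=2W=o(s^2)$.

Let $Y=\sum_je_j\log(a_j/\sqrt{\rho_j})=\frac12Ms\,(1+o(1))$. By (5), (6) and $He=0$,

$$Y''=\big(3\gamma(e)+o(1)\big)s^2=\big(12\gamma(e)/M^2+o(1)\big)Y^2 .$$

Since $Y,Y'\to0$, two integrations give $Y\sim M^2/(2\gamma(e)x^2)$. This is the claim. The other tail is treated in the same way.

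*Proof of (d).* At the maximum of the antidark component $k$, (6) gives $\partial_kW\ge H_{kk}\eta_k+g\eta_j>0$. Then $a_k''>0$ there, which is impossible. ∎

For a miscible mixture at rest, Theorem 1 gives the following table.

| Cross coupling | $\lvert c\rvert<c_s$ | $\lvert c\rvert=c_s$ | $\lvert c\rvert>c_s$ |
|---|---|---|---|
| $g>0$ | both dark–antidark and antidark–dark | exactly one of these two if $\gamma(e)\ne0$, neither if $\gamma(e)=0$ | neither |
| $g<0$ | dark–dark, and no other type | no dark–dark | no dark–dark |

The sonic entry for $g>0$ confirms, at arbitrary amplitude, the algebraic soliton predicted in [7].

If $G$ is negative semidefinite, then $W\le0$, and (5) excludes every soliton. This covers the attractive Manakov system of [1], where none of the four pairs can be a travelling wave of the form (3).

## V. FAMILY OF STABLE SOLITONS

Now let $G>0$ and $v_1=v_2=0$, and write $\Psi_j=u_j(x,t)e^{-i\mu_jt}$. The energy and momentum are

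$$E=\tfrac12\int\big(|u_1'|^2+|u_2'|^2+\eta^TG\eta\big),\qquad P=\int(\eta_1\varphi_1'+\eta_2\varphi_2').$$

On finite-energy pairs without zeros we use the distance $\|a-\tilde a\|_{H^1}+\|\varphi'-\tilde\varphi'\|_{L^2}$.

The Cauchy problem is solved as in the scalar case [14]; see also [9]. Write $u=U+z$, where $U$ is a mollification of the data and $z\in H^1$. The nonlinearity is locally Lipschitz in $z$. The energy is conserved and controls $\|u\|_\infty$, $\|u'\|_2$ and $\|\eta\|_2$, so solutions are global.

While $u$ has no zeros, $w_j=\varphi_j'$ satisfies

$$n_{j,t}+(n_jw_j)_x=0,\qquad w_{j,t}+\Big(\tfrac12w_j^2+(G\eta)_j-\frac{a_{j,xx}}{2a_j}\Big)_x=0 .$$

Since $G$ is symmetric, these equations conserve $P$ for smooth data. Continuous dependence extends this to finite-energy data.

**Theorem 2.** *Let $G>0$, $g\neq0$ and $0<p<\pi\min(\rho_1,\rho_2)$. The set $\mathcal S_p$ of minimizers of $E$ subject to $P=p$ is nonempty. Up to translation, each minimizer is a soliton of principal type with even densities and speed $0<c<c_s$.*

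*The set $\mathcal S_p$ is orbitally stable. That is, for each $\varepsilon>0$ there is $\delta>0$ such that a solution starting within $\delta$ of $\mathcal S_p$ has no zeros and stays within $\varepsilon$ of $\mathcal S_p$ for all time.*

*Proof.* Define

$$A(a)=\tfrac12\int\big(|a'|^2+\eta^TG\eta\big),\qquad B(a)=\tfrac12\int\sum_j\frac{\eta_j^2}{n_j},\qquad J_p=A+\frac{p^2}{4B}.$$

The functional $A$ controls $\|a-\sqrt\rho\|_{H^1}$. If $P(u)=p$ and $c=p/(2B)$, completing the square gives

$$E(u)=J_p(a)+\tfrac12\int\sum_jn_j\big(\varphi_j'-c\eta_j/n_j\big)^2 . \tag{10}$$

So the minimal energy is $m=\inf J_p$, taken over nonconstant positive $a\in\sqrt\rho+H^1$. We write $W_c$ for $W$ at speed $c$, so that

$$A-c^2B=\int\big(\tfrac12|a'|^2+W_c\big).$$

*Step 1: $0<m<c_sp$.* Let $e$ span the kernel of $H$ at $c=c_s$, with its sign chosen so that $\gamma(e)\le0$. By (7), $W_{c_s}(se)\le-ks^4$ for some $k>0$ and small $s\ge0$.

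Take $\eta=\epsilon\chi(x/L)e$, with $0\le\chi\in C_c^\infty$ nonzero. Choose $L\asymp\epsilon^{-2}$ so that $B=p/(2c_s)$. For small $\epsilon$,

$$J_p-c_sp=A-c_s^2B\le C\epsilon^2/L-k'\epsilon^4L<0 .$$

On the other hand, along any sequence with $\|\eta\|_\infty\to0$ we have $A\ge(c_s^2-o(1))B$, and so $\liminf J_p\ge c_sp$. Hence $m>0$, and $\|\eta\|_\infty$ stays away from zero along minimizing sequences.

*Step 2: a barrier against zeros.* We claim that for some $\theta\in(0,1)$, every nonnegative $a\in\sqrt\rho+H^1$ satisfies

$$\inf a_j\le\theta\ \text{ for some } j\quad\Longrightarrow\quad A(a)\ge\frac{m}{1-\theta}. \tag{11}$$

Define $\tilde a$ by $\tilde\eta=(1-\theta)\eta$. Then $\tilde n_i=(1-\theta)n_i+\theta\rho_i$ and $\tilde a_i'^2=(1-\theta)a_i'^2(1-\theta\rho_i/\tilde n_i)$ for $i=1,2$. Consequently

$$A(\tilde a)\le(1-\theta)A(a)-\tfrac12I_1,\qquad 2B(\tilde a)\ge I_2,$$

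where

$$I_1=\theta(1-\theta)\rho_j\int\frac{a_j'^2}{\tilde n_j},\qquad I_2=(1-\theta)^2\int\frac{\eta_j^2}{\tilde n_j}.$$

The function $a_j$ sweeps the interval $[\theta,\sqrt{\rho_j})$ at least twice. By Cauchy–Schwarz,

$$\sqrt{I_1I_2}\ge2(1-\theta)^{3/2}\sqrt{\theta\rho_j}\int_\theta^{\sqrt{\rho_j}}\frac{\rho_j-y^2}{y^2+\theta\rho_j}\,dy .$$

The right side tends to $\pi\rho_j>p$ as $\theta\to0$. For small $\theta$ we thus have $p^2/(4B(\tilde a))\le I_1/2$. Hence $m\le J_p(\tilde a)\le(1-\theta)A(a)$, proving (11).

*Step 3: compactness.* Let $J_p(a^k)\to m$. The sequence $a^k-\sqrt\rho$ is bounded in $H^1$, and $a_j^k>\theta$ for large $k$ by (11). After translating and passing to a subsequence, Step 1 gives a nonconstant weak limit $a$. We may also assume $B(a^k)\to\beta\in(0,\infty)$ and $A(a^k)\to A_*$. By the definition of $m$,

$$B(b)=\beta\quad\Longrightarrow\quad A(b)\ge A_*. \tag{12}$$

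Put $b^k=a^k-a+\sqrt\rho$. For large $k$ its components exceed $\theta/2$. The Brezis–Lieb splitting [15] gives

$$A(a^k)=A(a)+A(b^k)+o(1),\qquad B(a^k)=B(a)+B(b^k)+o(1).$$

Indeed, the gradient terms split by weak convergence. The other cross terms are bounded by $C\int|a-\sqrt\rho|\,|b^k-\sqrt\rho|$, which tends to zero.

Let $\nu=B(a)/\beta\in(0,1]$. For $\lambda>1$, the dilation $b\mapsto b(\cdot/\lambda)$ multiplies $B$ by $\lambda$, and multiplies $A$ by strictly less than $\lambda$. If $\nu<1$, apply (12) to dilations of $a$ and of $b^k$. This gives $A(a)>\nu A_*$ and $\lim A(b^k)\ge(1-\nu)A_*$, which contradicts the splitting.

So $\nu=1$. Then (12) forces $A(b^k)\to0$. Thus $a^k-a\to0$ in $H^1$, and $a$ is a minimizer.

*Step 4: speed and symmetry.* The Euler–Lagrange equation of $J_p$ is (5) with $c=p/(2B)>0$. So a minimizer is a soliton, and $W_c\ge0$ along it. Also

$$m=A-c^2B+cp=\int|a'|^2+cp,$$

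so Step 1 gives $c<c_s$.

Choose the origin to divide the integral $B$ equally. The even extensions of the two halves have the same $B$ as $a$, and their values of $A$ average to $A(a)$. Both are therefore minimizers, and hence smooth. So $a'(0)=0$, and $a$ is even by uniqueness for (5). In particular $W_c(\eta(0))=0$ and $\eta(0)\ne0$.

*Step 5: the type.* Write

$$W_c=W_1+W_2+g\eta_1\eta_2,\qquad W_j=\tfrac12(g_{jj}-c^2/n_j)\eta_j^2,$$

and note that $c^2<g_{jj}\rho_j$. For a type $\sigma$, let $T\eta$ be $\eta$ with every entry satisfying $\sigma_j\eta_j<0$ replaced by zero. We choose a principal $\sigma$ and $x_1\ge0$ such that

$$T\eta(x_1)\ne0,\qquad W_c(T\eta(x_1))\le0,\qquad W_c(T\eta)\le W_c(\eta)\ \text{ for }x>x_1. \tag{13}$$

If $g<0$, take $\sigma=(-,-)$ and $x_1=0$. Here $T\eta(0)\neq0$, because (6) gives $W_c>0$ at nonzero points with $\eta_1,\eta_2\ge0$.

If $g>0$, let $N$ be the compact set of $x\ge0$ at which $\eta_1,\eta_2\le0$ and $n_j\le c^2/g_{jj}$ for some $j$.

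- If $N\ne\emptyset$, take $x_1=\max N$, and take $\sigma_j=-$ for such an index $j$ at $x_1$. Then $W_c(T\eta(x_1))=W_j\le0$.
- If $N=\emptyset$, then $W_c(\eta(0))=0$ forces $\eta_1(0)\eta_2(0)<0$. Take $x_1=0$, and let $\sigma$ be the signs of $\eta(0)$.

It remains to check the last inequality in (13), which for $g<0$ also holds at $x=0$ and gives the middle one. It is clear if $T\eta=\eta$ or $T\eta=0$. Otherwise $T$ deletes one entry $\eta_k$ and keeps the other. In each case above, $W_k\ge0$ and $g\eta_1\eta_2>0$, which gives the inequality.

Now define an even competitor $\hat a$ by

$$\hat\eta(x)=T\eta\big(x_1+(|x|-L)_+\big).$$

For $L=0$ we have $B(\hat a)\le B(a)$. Since $T\eta(x_1)\neq0$, some $L\ge0$ gives $B(\hat a)=B(a)$. Minimality of $a$ and (13) then yield

$$(A-c^2B)(a)\le(A-c^2B)(\hat a)\le2\int_{x_1}^\infty\big(\tfrac12|a'|^2+W_c(\eta)\big)\le(A-c^2B)(a).$$

Equality forces $x_1=0$, and it forces the deleted parts to have zero derivative, so they vanish. Thus $\sigma_j\eta_j\ge0$ everywhere.

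If $q_j(x_0)=0$ at some point, then $q_j''(x_0)\ge0$. By (8), $q(x_0)=0$, so the orbit would be the equilibrium. Hence the minimizer has type $\sigma$.

*Step 6: stability.* Let $u^k(0)$ approach $\mathcal S_p$. Then $E(u^k)\to m$ and $p_k=P(u^k(0))\to p$. Since $A\le E$, (11) gives $|u_j^k|>\theta$ at all times when $k$ is large. So $P$ is conserved.

Take any times $t_k$, and apply (10) to $u^k(t_k)$ with $p_k$ in place of $p$. It shows that $B$ is bounded below, that the moduli form a minimizing sequence for $J_p$, and that the last integral in (10) tends to zero. By Step 3, a translated subsequence of $u^k(t_k)$ converges to an element of $\mathcal S_p$. As the times $t_k$ were arbitrary, $\mathcal S_p$ is stable. ∎

## VI. CONCLUSION

For arbitrary symmetric couplings, we have found exactly when the two-component GP equation has a soliton of each principal type. In particular, a repulsive miscible mixture carries both a dark–antidark and an antidark–dark soliton at every subsonic speed. A pair of humps is never possible. In every miscible mixture, the energy minimizers with $0<p<\pi\min(\rho_1,\rho_2)$ are of principal type and form orbitally stable sets. The lens transformation carries all these solitons to the trapped equation (1) with couplings $-g_{jk}/\ell(t)$.

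The solitons are obtained from an ordinary differential equation, not in closed form. We do not claim uniqueness, or stability of solitons that do not minimize the energy. We also leave open existence when exactly one $c_j$ vanishes, and the classification of two non-principal cases: dark–dark solitons for $g>0$, and mixed types for $g<0$ outside the subsonic range.
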